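\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\CI{C^\infty}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}
\newcommand\WF{\operatorname{WF}}
\newcommand\ev{\operatorname{ev}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\bn{\mathbf{n}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

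\begin{document}
\title{Inverse scattering on asymptotically de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Klein--Gordon scattering matrices for an interval of masses, together with norming data that are generically absent, determine an even asymptotically de Sitter space among those which are analytic in the normal variable at one end. Elsewhere the metric is only smooth, and there is no restriction on caustics or curvature. De Sitter space itself is determined among all smooth even spaces. We also show, without analyticity, that the map from Cauchy data to late time asymptotics on any open subset of future infinity determines the past of that subset.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{V1} Vasy constructed the scattering matrix of the Klein--Gordon equation on an asymptotically de Sitter space. In \cite{V3} he showed that it is one of three factors of the scattering matrix of a Lorentzian cone, the other two belonging to asymptotically hyperbolic spaces. For the Riemannian factors the inverse problem is understood: Joshi and S\'a Barreto \cite{JS} recovered the Taylor series of the metric at infinity, and S\'a Barreto \cite{SB} recovered the whole metric from the scattering matrix at all energies. This paper concerns the Lorentzian factor.

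Let $\overline X$ be a compact manifold of dimension $n\geq2$ with interior $X$ and boundary $Y_+\cup Y_-$. A metric $g$ of signature $(1,n-1)$ on $X$ is \emph{even asymptotically de Sitter} if every null geodesic runs from $Y_-$ to $Y_+$ and, in a product decomposition near the boundary,
\begin{equation}\label{eq:nf}
g=\frac{dx^2-h(x^2,y,dy)}{x^2},
\end{equation}
where $h(\mu)$ is a family of Riemannian metrics, smooth up to $\mu=0$. Then $X$ is globally hyperbolic with compact Cauchy hypersurfaces \cite{V1}. The decomposition is determined by $h(0)$, see \cite{GL,V3}, and we regard it as part of the space.

With $\square_g=-\operatorname{div}\operatorname{grad}$, let $P=\square_g-(n-1)^2/4$, so that $(P-\sigma^2)u=0$ is the Klein--Gordon equation with squared mass $\sigma^2+(n-1)^2/4$. For real $\sigma\neq0$ its smooth solutions have the form
$$
u=x^{(n-1)/2+i\sigma}a^++x^{(n-1)/2-i\sigma}a^-
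$$
near each end, with $a^\pm$ smooth in $(x^2,y)$. The boundary values of $(a^+,a^-)$ at either end can be prescribed, and they determine $u$. The scattering matrix $\cS(\sigma)$ maps the values at $Y_+$ to those at $Y_-$ \cite{V1,V3}.

As in scattering on the line \cite{DT}, bound states play a role. For $k\in\NN=\{1,2,\dots\}$ let $\cN_k$ be the space of pairs $(b,c)\in\CI(Y_+)\oplus\CI(Y_-)$ for which a solution of $(P+k^2)u=0$ is asymptotic to $x^{(n-1)/2+k}b$ at $Y_+$ and to $x^{(n-1)/2+k}c$ at $Y_-$. This is the analogue of the norming constants. It is part of the graph of the scattering operator of \cite{V1} at $\sigma=ik$.

\begin{thm}\label{thm:main}
(See Propositions~\ref{prop:Taylor}, \ref{prop:end} and \ref{prop:warped}.) Let $(X_1,g_1)$ and $(X_2,g_2)$ be even asymptotically de Sitter spaces with the same boundaries $Y_\pm$. Suppose that $\cS_1(\sigma)=\cS_2(\sigma)$ for $\sigma$ in a non-empty open subinterval of $(0,\infty)$, and that $\cN_{1,k}=\cN_{2,k}$ whenever $\cN_{1,k}$ is infinite dimensional. Then $h_1$ and $h_2$ have the same Taylor series at $Y_+$ and at $Y_-$.

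Suppose in addition that one of the following holds:
\begin{enumerate}
\item in a collar of one of $Y_\pm$, both $h_1$ and $h_2$ are real analytic in $x$ up to $x=0$;
\item $h_1=h_2$ near one of $Y_\pm$;
\item $g_1$ is a warped product $dt^2-R(t)^2h_0$, with $x$ a function of $t$; for instance, $g_1$ is the de Sitter metric.
\end{enumerate}
Then there is a diffeomorphism $\Phi:\overline X_2\to\overline X_1$, equal to the identity on $Y_\pm$, with $\Phi^*g_1=g_2$.
\end{thm}

In (i) and (ii) nothing is assumed about the interior or about the other end, and in (iii) nothing is assumed about $g_2$. The hypothesis on $\cN_k$ is not needed in case (ii). It is void for all but countably many members of a one-parameter family through any given metric (Lemma~\ref{lem:generic}), and for de Sitter space of even dimension. One mass does not suffice (Remark~\ref{rem:one}). We do not know whether the additional assumption can be dropped altogether: the case of two general, merely smooth, ends is left open.

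The main step is a result with partial data at infinity. Let $\Sigma$ be a smooth spacelike Cauchy hypersurface, with future unit normal $\bn$ and induced density $dS$. Let $\cP_+(\sigma)b$ be the solution with $(a^+,a^-)=(0,b)$ at $Y_+$, and put
$$
\cC(\sigma)b=\big(u|_\Sigma,\ (\pa_\bn u)\,dS\big),\qquad u=\cP_+(\sigma)b.
$$
By transposition, knowing $\cC(\sigma)$ on $\CI_c(\Gamma)$, $\Gamma\subset Y_+$, amounts to knowing the map from Cauchy data on $\Sigma$ to the late time coefficient $a^+|_\Gamma$, regarded as a density.

\begin{thm}\label{thm:partial}
(See Section~\ref{sec:metric}.) Let $X_1,X_2$ be even asymptotically de Sitter spaces sharing a Cauchy hypersurface $\Sigma$ and a non-empty open subset $\Gamma$ of future infinity. Suppose that $\cC_1(\sigma)=\cC_2(\sigma)$ on $\CI_c(\Gamma)$ for $\sigma$ in a non-empty open real interval. Let $D_j=I^-(\Gamma)\cap J^+(\Sigma)\subset X_j$. Then there is a diffeomorphism $\Phi:D_2\cup\Gamma\to D_1\cup\Gamma$, equal to the identity on $\Gamma$ and on $\Sigma\cap D_2$, with $\Phi^*g_1=g_2$.
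\end{thm}

By finite speed of propagation, the data do not depend on the metric away from the closure of $D_j$.

We know of no earlier global uniqueness result for the scattering matrix of general asymptotically de Sitter spaces. The difficulty is that the metric depends on time. The boundary control method of Belishev \cite{B}, extended to manifolds in \cite{BK}, rests on Tataru's unique continuation theorem \cite{T1}. It applies to coefficients analytic in time \cite{E}, while for smooth coefficients unique continuation can fail \cite{A}. For linear equations at a fixed mass, Alexakis, Feizmohammadi and Oksanen \cite{AFO} recover a potential under curvature bounds, and Oksanen, Rakesh and Salo \cite{ORS} recover the metric when one of the two metrics is close to Minkowski. For nonlinear equations one can use the interaction of waves, as in \cite{KLU} and, for scattering data, \cite{AILT,HSUZ}.

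Our proof regards $\sigma$ as dual to an additional \emph{spacelike} variable $s$, the radial variable of the cone in \cite{V3}. The operator $P+\pa_s^2$ is independent of $s$, but it is not elliptic where the dual variable of $s$ vanishes. Thus Tataru's theorem does not apply to all non-characteristic hypersurfaces. It does apply to non-characteristic graphs of functions on $X$ with timelike gradient. After the extension across the conformal boundary introduced in \cite{V2}, it also applies at the light cone. This is enough for a sharp support theorem. The use of Green's formula and controllability follows \cite{B,BK}, and the use of radiation fields and a support theorem follows \cite{SB}. The construction of $\Phi$ from the values of solutions is in the spirit of \cite{LLS}, and the residues used to find the Taylor series are the Lorentzian counterparts of those in \cite{GZ}.

In Section~\ref{sec:Poisson} we collect the properties of the Poisson operators. Section~\ref{sec:ambient} describes the causal geometry of the ambient space, and Section~\ref{sec:support} contains the support theorem. We prove Theorem~\ref{thm:partial} in Section~\ref{sec:metric} and Theorem~\ref{thm:main} in Section~\ref{sec:scattering}.

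\section{Poisson operators}\label{sec:Poisson}
Let $Y$ be either of $Y_\pm$, and let $\nu$ be the Riemannian density of $h(0)$. In a collar $\{x\leq x_0\}$ of $Y$ put
$$
\mu=x^2,\qquad t=-\log x,\qquad m=x^{(n-1)/2}\big(\det h(0)/\det h(\mu)\big)^{1/4}.
$$
Then $dg=m^{-2}|dt|\,\nu$ and
\begin{equation}\label{eq:conj}
m^{-1}Pm=-\pa_t^2-\mu A(\mu).
\end{equation}
Here $A(\mu)\sim\sum\mu^jA_j$ is a smooth family of real second order differential operators on $Y$, symmetric with respect to $\nu$, with principal symbol $|\eta|^2_{h(\mu)}$. Thus $u=m\,x^{-i\sigma}v$ solves $(P-\sigma^2)u=0$ if and only if
\begin{equation}\label{eq:EPD}
(4\pa_\mu\mu\pa_\mu-4i\sigma\pa_\mu+A)v=\Big(\pa_x^2+\frac{1-2i\sigma}{x}\pa_x+A\Big)v=0.
\end{equation}

\begin{lemma}\label{lem:Jost}
For $\sigma\notin-i\NN$ and $b\in\CI(Y)$, \eqref{eq:EPD} has a unique solution $v_\sigma$, smooth in $(\mu,y)$, with $v_\sigma|_Y=b$. It depends continuously on $b$ and holomorphically on $\sigma$, with at most simple poles on $-i\NN$. Modulo $O(x^\infty)$, locally uniformly in $\sigma$, it depends on $h$ only through the Taylor series of $h$. For all $l\geq0$, uniformly in $\im\sigma\geq0$ and $x\leq x_0$,
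\begin{equation}\label{eq:unif}
\|v_\sigma(x)\|_{H^{l+1}(Y)}+\|\pa_xv_\sigma(x)\|_{H^l(Y)}\leq C_l\|b\|_{H^{l+1}(Y)}.
\end{equation}
For every $\sigma$, a solution which vanishes to infinite order at $Y$ is zero.
\end{lemma}

\begin{proof}
The Taylor coefficients of $v$ in $\mu$ are determined by $v_0=b$ and
\begin{equation}\label{eq:rec}
4j(j-i\sigma)v_j=-\sum_{l<j}A_{j-1-l}v_l,
\end{equation}
and they have at most simple poles. For a general $v$, let $F$ be the left hand side of \eqref{eq:EPD}. With $\Lambda=(1+\Delta_{h(0)})^{1/2}$ and $C$ large, put
$$
\cE^2=\|\Lambda^l\pa_xv\|^2+\langle(A+C)\Lambda^lv,\Lambda^lv\rangle .
$$
Differentiating gives
$$
\pa_x\cE\leq(C_l+\gamma/x)\cE+\|F\|_{H^l},\qquad\gamma=\max(0,-1-2\im\sigma),
$$
with $C_l$ independent of $\sigma$. Hence if $J>\gamma$ and $F=O(x^J)$, there is exactly one solution with $\cE=O(x^{J+1})$. It is the limit as $\ep\to0$ of the solutions with zero Cauchy data at $x=\ep$, so it is holomorphic in $\sigma$ if $F$ is. Apply this to the errors left by the partial sums of $\sum\mu^jv_j$, and use the equation to estimate higher $x$-derivatives. This proves everything except \eqref{eq:unif}, which is the case $F=0$, $\gamma=0$.
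\end{proof}

\begin{Def}
The Poisson operator $\cP_\pm(\sigma)$ maps $b\in\CI(Y_\pm)$ to the solution of $(P-\sigma^2)u=0$ on $X$ which equals $m\,x^{-i\sigma}v_\sigma$ near $Y_\pm$.
\end{Def}

In this notation, $\cS(\sigma)(0,b)=(a^+,a^-)$ means that
\begin{equation}\label{eq:S}
\cP_+(\sigma)b=\cP_-(-\sigma)a^++\cP_-(\sigma)a^-.
\end{equation}

Until the end of Section~\ref{sec:metric}, $Y=Y_+$ and $\cP=\cP_+$. We write the collar as $\{t\geq t_0\}$. Extend $t$ to a smooth function on $X$ with $t<t_0$ off the collar, put $\mu=e^{-2t}$, and extend $m$ as a smooth positive function.

On the line $\im\sigma=1$, each derivative of $\cP(\sigma)b$ is polynomially bounded in $\sigma$ on compact subsets of $X$. This follows from \eqref{eq:unif} and the usual energy estimate, with the term $(\operatorname{Re}\sigma)^2|u|^2$ included in the energy. For $\psi\in\CI_c(\RR)$ let $\hat\psi(\sigma)=\int e^{-i\sigma r}\psi(r)\,dr$, and define
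\begin{equation}\label{eq:W}
W_{\psi,b}(s,z)=\frac1{2\pi}\int_{\im\sigma=1}\hat\psi(\sigma)e^{-i\sigma s}\big(\cP(\sigma)b\big)(z)\,d\sigma,\qquad w_{\psi,b}=W_{\psi,b}|_{s=0}.
\end{equation}
These are smooth, $(P+\pa_s^2)W_{\psi,b}=0$ on $\RR\times X$, and
\begin{equation}\label{eq:wprop}
W_{\psi,b}(s,\cdot)=w_{\psi(\cdot-s),b},\qquad Pw_{\psi,b}=w_{-\psi'',b}.
\end{equation}
Put $r=t-s$. Over the collar,
$$
m^{-1}W_{\psi,b}=\frac1{2\pi}\int_{\im\sigma=1}\hat\psi(\sigma)e^{i\sigma r}v_\sigma\,d\sigma .
$$
By \eqref{eq:unif} we may move the contour upwards, so this vanishes for $r>\sup\supp\psi$. Also by \eqref{eq:unif}, for $r$ in compact sets and uniformly in $y$,
\begin{equation}\label{eq:Wlim}
m^{-1}W_{\psi,b}\to\psi(r)b(y),\qquad\mu\pa_\mu(m^{-1}W_{\psi,b})\to0\qquad\text{as }\mu\to0,
\end{equation}
where the derivative is taken at fixed $r$.

We extend $\psi\otimes b\mapsto w_{\psi,b}$ linearly to finite sums $\alpha$, and write the result as $w_\alpha$. For $O\subset Y$ open and $a\in\RR\cup\{+\infty\}$ let $\cQ(O,a)=\CI_c((-\infty,a))\otimes\CI_c(O)$.

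\section{The ambient space}\label{sec:ambient}
On $Z_+=\RR_s\times X$ consider the metric and the operator
$$
G=\mu(g-ds^2),\qquad L=\mu^{-1}m^{-1}(P+\pa_s^2)m.
$$
Up to a conformal factor, $G$ is the cone metric of \cite{V3}.\footnote{Our $\mu$ is the negative of the one used there.} The operator $L$ is symmetric with respect to the density $\mu m^2|ds|\,dg$. Over the collar, in the coordinates $(r,\mu,y)$, this density is $\frac12|dr\,d\mu|\,\nu$, and
\begin{equation}\label{eq:L}
G=-dr\,d\mu-\mu\,dr^2-h(\mu),\qquad L=4\pa_\mu\pa_r-4\pa_\mu\mu\pa_\mu-A(\mu).
\end{equation}
With $(\varrho,\xi,\eta)$ the dual variables, the principal symbol of $L$ is the dual metric function
\begin{equation}\label{eq:p}
p=-4\varrho\xi+4\mu\xi^2-|\eta|^2_{h(\mu)}.
\end{equation}
Extend $h$ and $A$ smoothly to $\mu\leq0$, keeping $h$ Riemannian and $|\eta|_h^2$ the principal symbol of $A$. Then \eqref{eq:L} extends $G$ and $L$ to
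$$
Z=Z_+\cup\big(\RR_r\times(-\infty,0]_\mu\times Y\big),
$$
and both are invariant under translation in $r$. The hypersurface $N=\{\mu=0\}=\RR_r\times Y$ is null, and is generated by the lines $y=\mathrm{const}$. From now on the collar of $Z$ means $\{\mu\leq e^{-2t_0}\}$.

In the collar, $G=-e^{-r}dr\,d(\mu e^r)-h$. So along future causal curves $r$ and $-\mu e^r$ are non-decreasing there, and their sum is a temporal function. Such curves do not leave the collar, and they cross $N$ only from $\mu>0$ to $\mu<0$. The product $Z_+$ is globally hyperbolic, with Cauchy hypersurface $\{t=t_0\}$. It follows that the causal diamonds of $Z$ are relatively compact and that no inextendible causal curve stays in a compact set. Hence $Z$ is globally hyperbolic \cite{M}.

For $z\in X$, write $(0,z)$ for the point of $Z_+$ over $z$ with $s=0$. The first arrival time
$$
d_z(q)=\inf\{r:\ (r,q)\in N\cap J^+(0,z)\}\in(-\infty,+\infty],\qquad q\in Y,
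$$
is bounded below and lower semicontinuous. For $O\subset Y$ open and $a\in\RR$ put
$$
\cO(O,a)=(-\infty,a)\times O\subset N,\qquad E(O,a)=\{z\in X:\ \inf\nolimits_Od_z<a\}.
$$
A causal curve from $Z_+$ to $N$, followed by a segment of a generator, is not a null geodesic. Therefore
\begin{equation}\label{eq:E}
z\in E(O,a)\iff(0,z)\in J^-(\cO(O,a))\iff(0,z)\in I^-(\cO(O,a)),
\end{equation}
and $E(O,a)$ is open. For subsets of $Y$, the notation $I^-$, $J^-$ refers to the metric $x^2g$ on $\overline X$. Since $Y$ is spacelike, $J^-(O)\cap X=I^-(O)$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item $\bigcup_aE(O,a)=I^-(O)$, and $E(Y,a)=\{t<a\}$ for $a>t_0$.
\item Let $\Gamma\subset Y$ be open. The sets $E(O,a)$, with $a$ rational and $O$ in a base of the topology of $\Gamma$, separate the points of $I^-(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Causal curves in $Z_+$ project to causal curves in $X$. Conversely, a point of $I^-(O)$ is joined to $O$ by a causal curve ending with a segment on which $y$ is constant. Lift this curve with $s=0$ before the segment and $r$ constant along it; the lift is causal and ends on $N$. If $O=Y$, the segment can start at $t=\max(t(z),t_0)$. Together with the monotonicity of $r$ in the collar, this gives the formula for $E(Y,a)$.

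(ii) Suppose that $z,z'\in I^-(\Gamma)$ lie in the same sets. By lower semicontinuity, $d_z=d_{z'}$ on $\Gamma$. By (i), $d_z(q_0)<\infty$ for some $q_0\in\Gamma$. On a closed ball in $\Gamma$ centered at $q_0$ choose a smooth $\beta$ which vanishes at $q_0$ and is so large on the boundary that $d_z+\beta$ has its minimum, $c$, at an interior point $q$.

The graph $S=\{r=c-\beta(y)\}\subset N$ is spacelike and has codimension two. Its point over $q$ lies in $J^+(0,z)\cap J^+(0,z')$. No point of $S$ lies in $I^+(0,z)$ or $I^+(0,z')$, since these sets are open and $d_z=d_{z'}\geq c-\beta$. By \cite[Theorem~10.51]{ON}, causal curves from $(0,z)$ and $(0,z')$ to the point of $S$ over $q$ are null geodesics normal to $S$.

One of the two null normal directions is that of the generator, which never leaves $N$. So both curves lie on the same null geodesic. In $Z_+$ this is a reparameterized null geodesic of $g-ds^2$, on which $s$ is an affine function tending to $+\infty$. It meets $s=0$ only once, so $z=z'$.
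\end{proof}

\section{A support theorem}\label{sec:support}
We use the following case of the uniqueness theorem of Tataru \cite{T1,T2}, Robbiano and Zuily \cite{RZ} and H\"ormander \cite{H}; see \cite[Section~1.2]{LL} for the formulation. Let $L$ have smooth coefficients independent of $r$ and real principal symbol $p$, and let $\Psi$ be a smooth real function with $d\Psi\neq0$. Suppose that, over a point $\omega$, the functions $p$ and $H_p\Psi$ have no common zero of the form $\zeta+i\theta\,d\Psi\neq0$, with $\theta\geq0$, $\zeta$ real and $\varrho(\zeta)=0$. (Then strong pseudoconvexity in $\{\varrho=0\}$ is vacuous.) Then a smooth solution of $LU=0$ near $\omega$ which vanishes where $\Psi>\Psi(\omega)$ vanishes near $\omega$.

\begin{lemma}\label{lem:UC}
Let $U$ be a distribution near $\omega\in Z$ with $LU=0$ and $\WF(U)\subset\{\varrho=0\}$. Let $\Psi$ be smooth and real. Suppose that, over $\omega$, $p(d\Psi)\neq0$ and $H_p\Psi\neq0$ on $\{p=\varrho=0\}\setminus0$. Then $\omega$ is not a point of $\supp U$ at which $\Psi|_{\supp U}$ has a local maximum.
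\end{lemma}

\begin{proof}
Suppose that $U=0$ where $\Psi>\Psi(\omega)$. We have $\WF(U)\subset\{p=\varrho=0\}$, and each bicharacteristic through a point of this set over $\omega$ enters $\{\Psi>\Psi(\omega)\}$. By propagation of singularities, $U$ is smooth near $\omega$. Since $p$ is quadratic, $\im H_p\Psi(\zeta+i\theta\,d\Psi)=2\theta p(d\Psi)\neq0$ for $\theta>0$. So the uniqueness theorem applies, and $U=0$ near $\omega$.
\end{proof}

Let $f$ be a distribution on $X$ vanishing in the past of some Cauchy hypersurface, and let $\varphi\in\CI_c((-1,0))$. On the support of $\varphi(s)f$ we have $|r-t|\leq1$, so this support is closed in $Z$, disjoint from $N$, and past compact. Let $U$ be the forward solution \cite{Ba} on $Z$ of
\begin{equation}\label{eq:U}
LU=\mu^{-1}m^{-1}\varphi(s)f,
\end{equation}
and let $U_0$ be the forward solution with $\delta(s)$ in place of $\varphi(s)$. Then $U$ is obtained from $U_0$ by convolution in $r$ with a test function, so $\WF(U)\subset\{\varrho=0\}$. By finite speed of propagation, $\supp U$ meets $\RR\times J^-(K)$ in a compact set for each compact $K\subset X$. By the monotonicity of $r$, there is $r_0$ such that $U=0$ for $r<r_0$ in the collar.

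Moreover, $U$ is smooth near $N$. Indeed, by \eqref{eq:p} the set $\{p=\varrho=0\}$ over $N$ is the conormal bundle of $N$. Its bicharacteristics cover the generators, so they reach $r<r_0$.

Apply Green's formula to $U$ and $m^{-1}W_{\psi,b}$ in $\{\mu>\ep\}$. In the collar their supports meet only for $r$ in a fixed compact interval. Letting $\ep\to0$ and using \eqref{eq:wprop}, \eqref{eq:Wlim} and \eqref{eq:L}, we get
\begin{equation}\label{eq:Green}
\langle f,w_{\varphi*\psi,b}\rangle=-2\int_N(\pa_rU)\,\psi(r)b(y)\,dr\,\nu .
\end{equation}
Here and below $\langle\cdot,\cdot\rangle$ without a subscript is the bilinear pairing defined by $dg$. The function $U|_N$ is the radiation field of the source.

\begin{lemma}\label{lem:infinity}
If $U|_N$ vanishes on $\cO(O,a)$, then the closure of $Z_+\cap\supp U$ does not meet $\cO(O,a)$.
\end{lemma}

\begin{proof}
Let $U^\flat$ equal $U$ for $\mu>0$ and $0$ for $\mu<0$. Then $\WF(U^\flat)\subset\{\varrho=0\}$, and by \eqref{eq:L}, $LU^\flat=4\delta(\mu)\pa_rU$ near $N$. So $LU^\flat=0$ in $\{r<a,\ y\in O,\ \mu<\mu_1\}$ for some small $\mu_1>0$.

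Fix $q\in O$ and $a'<a$. Choose $\beta\in\CI(Y)$ with $\beta\geq0$, $\beta(q)=0$ and $\beta>a-r_0$ off $O$. For a large constant $\digamma$ put
$$
\Psi=-r-\phi(\mu)-\beta(y),\qquad\phi(\mu)=\tfrac14\log(1+\digamma\mu).
$$
Let $K$ be the part of $\supp U^\flat$ in the collar on which $\Psi\geq-a'$. It is compact, and on it $r\leq a'$, $y\in O$ and $0\leq\mu\leq C/\digamma$, with $C$ independent of $\digamma$.

We have $\phi'>0$ and $\mu\phi'<1/4$, so on $K$
$$
p(d\Psi)=-4\phi'(1-\mu\phi')-|d\beta|^2<0.
$$
At a non-zero covector with $p=\varrho=0$ we have $|\eta|=2\sqrt\mu\,|\xi|$ and $\xi\neq0$. Hence
$$
|H_p\Psi|=\big|4\xi(1-2\mu\phi')+2\langle\eta,d\beta\rangle_h\big|\geq|\xi|\big(2-4\sqrt\mu\,|d\beta|\big)>0
$$
over $K$ if $\digamma$ is large. By Lemma~\ref{lem:UC}, $\Psi$ has no maximum on $K$. So $K$ is empty, and $(r,q)\notin\supp U^\flat$ for $r\leq a'$.
\end{proof}

Let $\tau$ be the time separation function of $(X,g)$. It is continuous, and causally related points are joined by a maximizing geodesic \cite[Chapter~14]{ON}. The next lemma says that the front of $U$ cannot slow down by cancellation.

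\begin{lemma}\label{lem:front}
Suppose that $(s_0,z_0)\in\supp U$, $s_0>0$ and $z_1\in I^+(z_0)$. Then $(s,z_1)\in\supp U$ for some $s\geq s_0+\tau(z_0,z_1)$.
\end{lemma}

\begin{proof}
Suppose not. Then there are a number $s_1$ with $0<s_1<s_0+\tau(z_0,z_1)$ and a closed coordinate ball $B$ centered at $z_1$ such that $s<s_1$ on the part of $\supp U$ over $B$. Put $\chi(s)=s+\delta\log s$, with $\delta>0$ so small that $\chi(s_0)+\tau(z_0,z_1)>\chi(s_1)$. Consider
$$
\Theta(s,z,z')=\chi(s)+\tau(z,z')-\digamma|z'-z_1|^2
$$
for $(s,z)\in\supp U$, $s>0$ and $z'\in B\cap J^+(z)$. This set is compact once $s=0$ is included, and $\chi\to-\infty$ as $s\to0$. So $\Theta$ has a maximum, at $(s_*,z_*,z'_*)$ say. The maximum exceeds $\chi(s_1)$, hence $z_*\neq z_*'$. For large $\digamma$, the point $z'_*$ is interior to $B$.

We claim that $\tau(z_*,z'_*)>0$. Otherwise the two points are joined by a null geodesic. Take a point of it shortly before $z_*'$. The squared geodesic distance from this point has a non-zero null gradient at $z'_*$. So moving $z'_*$ by $\ep$ in a future timelike direction makes $\tau(z_*,z'_*)\geq c\sqrt\ep$, while the last term of $\Theta$ changes by $O(\ep)$. This contradicts maximality.

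Let $z''$ lie on a maximizing geodesic from $z_*$ to $z'_*$, shortly after $z_*$. Near $z_*$, let $\tilde\tau(z)$ be the local geodesic distance from $z$ to $z''$, plus $\tau(z'',z'_*)$. Then $\tilde\tau$ is smooth, has unit timelike gradient, and satisfies $\tilde\tau\leq\tau(\cdot,z'_*)$, with equality at $z_*$. Thus the restriction of $\Psi=\chi(s)+\tilde\tau(z)$ to $\supp U$ has a local maximum at $(s_*,z_*)$.

Near this point $LU=0$, because $s_*>0$. Also $\mu\,p(d\Psi)=1-\chi'(s_*)^2<0$. A covector with $p=\varrho=0$ is a null covector $\zeta$ of $X$, and at such a covector $\mu H_p\Psi=2g^{-1}(\zeta,d\tilde\tau)\neq0$, since $d\tilde\tau$ is timelike. This contradicts Lemma~\ref{lem:UC}.
\end{proof}

\begin{prop}\label{prop:support}
Let $O\subset Y$ be open and $a\in\RR$.
\begin{enumerate}
\item If $\alpha\in\cQ(O,a)$, then $\supp w_\alpha\subset E(O,a)$.
\item Let $f$ be a distribution on $X$ vanishing in the past of some Cauchy hypersurface. If $\langle f,w_\alpha\rangle=0$ for all $\alpha\in\cQ(O,a)$, then $f=0$ in $E(O,a)$.
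\end{enumerate}
\end{prop}

\begin{proof}
Write $\cO=\cO(O,a)$.

(i) Let $\alpha=\psi\otimes b$ and $z\notin E(O,a)$. By \eqref{eq:E}, $(0,z)$ is outside the closed set $J^-(\supp\psi\times\supp b)$. If $f$ and $\varphi$ are supported near $z$ and $0$ respectively, the right hand side of \eqref{eq:Green} therefore vanishes. Letting $\varphi\to\delta$ shows that $w_\alpha=0$ near $z$.

(ii) Convolution with $\varphi$ preserves $\CI_c((-\infty,a))$. So \eqref{eq:Green} gives $\pa_rU=0$ on $\cO$. As $U=0$ for $r<r_0$, we get $U=0$ on $\cO$.

We claim that $U=0$ in $I^-(\cO)\cap Z_+\cap\{s>0\}$. Suppose that $(s_0,z_0)$ is a point of $\supp U$ in this set, and take a timelike curve from it to a point $(r_1,q)\in\cO$. The points $(s,z)$ of the curve strictly between its endpoints satisfy $s<s_0+\tau(z_0,z)$. By Lemma~\ref{lem:front}, $\supp U$ contains a point over $z$ with a larger value of $s$, hence a smaller value of $r$. As $(s,z)$ tends to the endpoint on $N$, these points accumulate on $[r_0,r_1]\times\{q\}\subset\cO$. This contradicts Lemma~\ref{lem:infinity} and proves the claim.

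Letting $\varphi\to\delta$, we see that the claim holds for $U_0$. On $Z_+$, the distribution $mU_0$ is the forward solution of $(P+\pa_s^2)(mU_0)=\delta(s)f$, so it is even in $s$. If $z\in E(O,a)$, it is therefore supported in $s=0$ near $(0,z)$, where it is a finite sum $\sum_{j\leq J}\delta^{(j)}(s)u_j$. The coefficient of $\delta^{(J+2)}$ in the equation gives $u_J=0$. By descending induction all $u_j$ vanish, and so $f=0$ near $z$.
\end{proof}

Let $\Sigma$ be a spacelike Cauchy hypersurface, $M=J^+(\Sigma)\subset X$, $\Gamma\subset Y$ open, and $D=I^-(\Gamma)\cap M$. Thus $D$ is a manifold with boundary $D\cap\Sigma$. Apply Proposition~\ref{prop:support} to $f\in L^2(M)$, extended by zero, and to distributions supported at finitely many points. By duality we obtain:

\begin{cor}\label{cor:control}
\begin{enumerate}
\item The closure in $L^2(M)$ of $\{w_\alpha|_M:\alpha\in\cQ(O,a)\}$ is $L^2(E(O,a)\cap M)$.
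\item At finitely many points of $D$, the jets of any finite order of $w_\alpha$, $\alpha\in\cQ(\Gamma,\infty)$, can be prescribed arbitrarily.
\end{enumerate}
\end{cor}

\section{The Poisson operator and the metric}\label{sec:metric}
We now consider two spaces, and mark their objects with an index $j=1,2$. For $\im\sigma>0$ we have $\cP(\sigma)b\in L^2(M)$, holomorphically in $\sigma$, and the norm is polynomially bounded on $\im\sigma=1$.

\begin{prop}\label{prop:Gram}
Let $\Gamma$ be a non-empty open subset of future infinity of both spaces, and let $M_j=J^+(\Sigma_j)$. Suppose that
\begin{equation}\label{eq:Gram}
\big\langle\cP_j(\sigma)b,\cP_j(\sigma')b'\big\rangle_{L^2(M_j)}\quad\text{is independent of }j
\end{equation}
for $b,b'\in\CI_c(\Gamma)$ and $\im\sigma,\im\sigma'>0$. Then there is a diffeomorphism $\Phi:D_2\cup\Gamma\to D_1\cup\Gamma$, equal to the identity on $\Gamma$, with $\Phi^*g_1=g_2$. For a nowhere vanishing function $\kappa$ it satisfies
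\begin{equation}\label{eq:ev}
w_{2,\alpha}=\kappa\cdot w_{1,\alpha}\circ\Phi\quad\text{on }D_2,\qquad\alpha\in\cQ(\Gamma,\infty).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:W}, the inner products of the $w_{j,\alpha}$ in $L^2(M_j)$ are independent of $j$. By Corollary~\ref{cor:control}(i) there is a unitary map
$$
T:L^2(D_1)\to L^2(D_2),\qquad Tw_{1,\alpha}=w_{2,\alpha},
$$
and it intertwines multiplication by the indicator functions of $E_1(O,a)$ and $E_2(O,a)$.

\emph{A measurable map.} Let $a$ run through the rationals, and $O$ through a countable base of relatively compact open subsets of $\Gamma$. The indicator functions define Borel maps $\iota_j:D_j\to\{0,1\}^\NN$, which are injective by Lemma~\ref{lem:geom}. So they are Borel isomorphisms onto Borel sets \cite[Section~15.A]{K}. By the monotone class theorem, $T$ intertwines multiplication by $\phi\circ\iota_1$ and $\phi\circ\iota_2$ for every bounded Borel function $\phi$. Hence $\Phi_0=\iota_1^{-1}\iota_2$ is defined almost everywhere on $D_2$, and it pulls back null sets to null sets. Fix a positive $e\in L^2(D_1)$. For bounded Borel $\phi$ on $D_1$ we have $T(\phi e)=(\phi\circ\Phi_0)Te$. By density, for every $u\in L^2(D_1)$,
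$$
Tu=\kappa_0\cdot u\circ\Phi_0\quad\text{almost everywhere},\qquad\kappa_0=Te/(e\circ\Phi_0).
$$

\emph{A homeomorphism.} For $z\in D_j$ let $\ev_{j,z}$ be the functional $\alpha\mapsto w_{j,\alpha}(z)$. By Corollary~\ref{cor:control}(ii) these functionals are non-zero, and those of distinct points of $D_j$ are not proportional. The set of pairs $(w_{1,\alpha},w_{2,\alpha})$ is separable for locally uniform convergence. So for $z$ in a set $D_2'$ of full measure,
$$
\ev_{2,z}=\kappa_0(z)\ev_{1,\Phi_0(z)}.
$$

Let $z\in D_2$, and take $z_l\in D_2'$ tending to $z$. The point $z$ lies in some $E_2(O,a)$ of our countable family, so $\Phi_0(z_l)\in E_1(O,a)\cap M_1$ for large $l$. By Lemma~\ref{lem:geom}(i), $t$ is bounded above on this set, and the set lies in $J^-(\overline O)$. Hence its closure is a compact subset of $D_1$. Along a subsequence, $\Phi_0(z_l)$ converges to some $z'\in D_1$. Since $\ev_{1,z'}$ and $\ev_{2,z}$ are non-zero, $\kappa_0(z_l)$ then has a finite non-zero limit $\kappa(z)$, and
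$$
\ev_{2,z}=\kappa(z)\ev_{1,z'}.
$$
This identity determines $z'$, and we put $\Phi(z)=z'$. Thus \eqref{eq:ev} holds, and $\Phi$ maps $E_2(O,a)\cap M_2$ into the closure of $E_1(O,a)\cap M_1$. The same compactness argument now shows that $\Phi$ is continuous. Exchanging the two spaces gives a continuous inverse.

\emph{An isometry.} By Corollary~\ref{cor:control}(ii), near each point of $D_1$ there are coordinates of the form $w_{1,\alpha_l}/w_{1,\alpha_0}$, $l=1,\dots,n$; real functions can be used, since $\overline{w_\alpha}=w_{\bar\alpha}$. By \eqref{eq:ev} their pullbacks are the smooth functions $w_{2,\alpha_l}/w_{2,\alpha_0}$. So $\Phi$ and $\kappa$ are smooth, and by symmetry $\Phi$ is a diffeomorphism. By \eqref{eq:wprop} and \eqref{eq:ev},
$$
P_2(\kappa\cdot w_{1,\alpha}\circ\Phi)=\kappa\cdot(P_1w_{1,\alpha})\circ\Phi .
$$
The $2$-jet of $w_{1,\alpha}$ at a point is arbitrary, so the principal symbols of $P_2$ and $\Phi^*P_1$ agree. That is, $\Phi^*g_1=g_2$.

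\emph{Extension to $\Gamma$.} Let $z_l\in D_2$ tend to $q\in\Gamma$. For each neighborhood $O$ of $q$ in our base, $z_l\in I^-(O)$ for large $l$, and then $\Phi(z_l)\in J^-(\overline O)$. So every limit point of $\Phi(z_l)$ in $\overline X_1$ lies in $J^-(q)$, hence in $D_1\cup\{q\}$. It cannot lie in $D_1$, because $\Phi^{-1}$ is continuous. Thus $\Phi$ extends continuously by the identity on $\Gamma$, and so does $\Phi^{-1}$.

Since $\psi$ is arbitrary in \eqref{eq:W}, \eqref{eq:ev} gives $\cP_2(\sigma)b=\kappa\cdot(\cP_1(\sigma)b)\circ\Phi$ for $\im\sigma=1$, hence for $\im\sigma>0$. Choose real $b_0,\dots,b_{n-1}\in\CI_c(\Gamma)$ so that, near $q$, $b_0=1$ and $b_1,\dots,b_{n-1}$ are coordinates. The ratios
$$
\frac{\cP_j(i)b_l}{\cP_j(i)b_0}=b_l+O(\mu),\qquad\frac{\cP_j(3i)b_0}{\cP_j(i)b_0}=\mu+O(\mu^2)
$$
are smooth in $(\mu,y)$ and form a coordinate system near $q$. In these coordinates $\Phi$ is the identity. So $\Phi$ and $\Phi^{-1}$ are smooth up to $\Gamma$ in $(\mu,y)$, and then also in $(x,y)$.
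\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
By Lemma~\ref{lem:Jost} and analytic continuation, $\cC_1(\sigma)=\cC_2(\sigma)$ on $\CI_c(\Gamma)$ for $\im\sigma>0$. Let $u=\cP_j(\sigma)b$ and $u'=\cP_j(\sigma')b'$, with $\im\sigma,\im\sigma'>0$. In Green's formula on $M_j\cap\{x\geq\ep\}$, the term at $x=\ep$ is $O(\ep^{\im\sigma+\im\sigma'})$. Therefore
$$
\big(\sigma^2-\overline{\sigma'}^{\,2}\big)\int_{M_j}u\,\overline{u'}\,dg_j=\int_\Sigma\big(\pa_\bn u\,\overline{u'}-u\,\overline{\pa_\bn u'}\big)\,dS .
$$
The right hand side is independent of $j$. This gives \eqref{eq:Gram} when $\sigma^2\neq\overline{\sigma'}^{\,2}$, and then in general by continuity. So Proposition~\ref{prop:Gram} applies.

If $z\in\Sigma\cap D_2$, then $w_{1,\alpha}(z)=w_{2,\alpha}(z)$ for all $\alpha$. These values are not all zero, so $z\in D_1$ by Proposition~\ref{prop:support}(i). By \eqref{eq:ev}, $\ev_{1,z}$ is proportional to $\ev_{1,\Phi(z)}$, so $\Phi(z)=z$.
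\end{proof}

\section{The scattering matrix and the metric}\label{sec:scattering}
For two solutions of the same Klein--Gordon equation, the Wronskian
$$
\omega(u,u')=\int_\Sigma(u\,\pa_\bn u'-u'\,\pa_\bn u)\,dS
$$
is independent of $\Sigma$. Evaluating it near $Y_-$, and using analytic continuation, we find
\begin{equation}\label{eq:Wr}
\omega\big(\cP_-(\sigma)c,\cP_-(\sigma)c'\big)=0,\qquad\omega\big(\cP_-(\sigma)c,\cP_-(-\sigma)c'\big)=2i\sigma\int_{Y_-}cc'\,\nu .
\end{equation}

By \eqref{eq:rec}, with $-\sigma$ in place of $\sigma$, the residue of $\cP_-(-\sigma)c$ at $\sigma=ik$ is a solution whose expansion starts with $x^{(n-1)/2+k}$. More precisely,
\begin{equation}\label{eq:res}
\cP_-(-\sigma)=\frac{i}{4k(\sigma-ik)}\cP_-(\sigma)Q_k+\cR(\sigma),
\end{equation}
where $\cR$ is holomorphic near $ik$. Here $Q_k$ is the sum of $A_{k-1}$ and a universal real non-commutative polynomial in $A_0,\dots,A_{k-2}$, all taken at $Y_-$. In particular $Q_1=A_0$. Note also that
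$$
\cN_k=\{(b,c):\ \cP_+(ik)b=\cP_-(ik)c\}.
$$

\begin{prop}\label{prop:Taylor}
Under the hypotheses of the first part of Theorem~\ref{thm:main}, $h_1$ and $h_2$ have the same Taylor series at $Y_+$ and at $Y_-$.
\end{prop}

\begin{proof}
Reversing time replaces $\cS$ by $\cS^{-1}$, so it is enough to consider $Y_-$. Let $\vartheta=\nu_1/\nu_2$ there. By \eqref{eq:S} and \eqref{eq:Wr},
\begin{equation}\label{eq:Weq}
\omega_1\big(\cP_{1,+}(\sigma)b,\cP_{1,-}(\pm\sigma)c\big)=\omega_2\big(\cP_{2,+}(\sigma)b,\cP_{2,-}(\pm\sigma)\vartheta c\big)
\end{equation}
for $\sigma$ in the interval, hence as meromorphic functions of $\sigma$. Fix $k$, and consider the real differential operator $B_k=Q_{1,k}-\vartheta^{-1}Q_{2,k}\vartheta$. Substitute \eqref{eq:res} into \eqref{eq:Weq} with the minus sign, and use \eqref{eq:Weq} with the plus sign. This gives
\begin{multline}\label{eq:key}
\frac{i}{4k(\sigma-ik)}\,\omega_1\big(\cP_{1,+}(\sigma)b,\cP_{1,-}(\sigma)B_kc\big)\\
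=\omega_2\big(\cP_{2,+}(\sigma)b,\cR_2(\sigma)\vartheta c\big)-\omega_1\big(\cP_{1,+}(\sigma)b,\cR_1(\sigma)c\big).
\end{multline}
We show that $B_k=0$.

Let $c$ be real, $c'=B_kc$ and $u=\cP_{1,-}(ik)c'$. The right hand side of \eqref{eq:key} is holomorphic at $ik$, so $\omega_1(\cP_{1,+}(ik)b,u)=0$ for all $b$. By \cite[Theorem~1.1]{V1}, near $Y_+$
$$
u=x^{(n-1)/2+k}v_++x^{(n-1)/2-k}v_-,\qquad v_+\in\CI,\quad v_-\in\CI+x^{2k}\log x\,\CI .
$$
The Wronskian above is a non-zero multiple of $\int_{Y_+}b\,v_-\,\nu_1$, so $v_-|_{Y_+}=0$. By \eqref{eq:conj}, the leading term of such an expansion must have exponent $(n-1)/2\pm k$ and no logarithm. So for some $b'\in\CI(Y_+)$ the solution $u-\cP_{1,+}(ik)b'$ vanishes to infinite order at $Y_+$, and is zero by Lemma~\ref{lem:Jost}. Thus $(b',c')\in\cN_{1,k}$.

If $\cN_{1,k}$ is finite dimensional, the differential operator $B_k$ therefore has finite rank, so it vanishes.

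Otherwise $(b',c')\in\cN_{2,k}$ as well. Put $b=b'$ in \eqref{eq:key} and let $\sigma\to ik$. On the right we may replace $\cP_{j,+}(ik)b'$ by $\cP_{j,-}(ik)c'$. By \eqref{eq:Wr}, \eqref{eq:res} and continuity, both Wronskians then equal $-2k\int c'c\,\nu_1$. So the right hand side tends to $0$.

To find the limit on the left, let $\dot u_+$ and $\dot u_-$ be the $\sigma$-derivatives at $ik$ of $\cP_{1,+}(\sigma)b'$ and $\cP_{1,-}(\sigma)c'$. They satisfy $(P_1+k^2)\dot u_\pm=2iku$, and $m^{-1}\dot u_\pm=O(x^k\log x)$ at $Y_\pm$. Green's formula on each side of $\Sigma$ gives
$$
\omega_1(\dot u_+,u)+\omega_1(u,\dot u_-)=-2ik\int_{X_1}u^2\,dg_1,
$$
with the Wronskians evaluated on $\Sigma$. So the left hand side of \eqref{eq:key} tends to $\frac12\int u^2\,dg_1$. As $u$ is real, $u=0$, and hence $c'=0$. Again $B_k=0$.

The principal symbol of $B_1=0$ gives $h_1(0)=h_2(0)$, so $\vartheta=1$. Then $Q_{1,k}=Q_{2,k}$ for all $k$, and by induction the coefficients $A_l$ of the two spaces agree. Their principal symbols are the Taylor coefficients of the dual metric of $h(\mu)$.
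\end{proof}

Case (i) of Theorem~\ref{thm:main} is now reduced to case (ii), which is the next proposition.

\begin{prop}\label{prop:end}
Suppose that $\cS_1(\sigma)=\cS_2(\sigma)$ on a non-empty open interval and that $h_1=h_2$ near one of $Y_\pm$. Then there is a diffeomorphism $\Phi:\overline X_2\to\overline X_1$, equal to the identity on $Y_\pm$, with $\Phi^*g_1=g_2$.
\end{prop}

\begin{proof}
By time reversal we may assume that the metrics agree near $Y_-$. Let $\Sigma=\{x=\ep\}$ in that region. There $\cP_{1,-}=\cP_{2,-}$, so \eqref{eq:S} gives $\cC_1(\sigma)=\cC_2(\sigma)$. Theorem~\ref{thm:partial}, with $\Gamma=Y_+$, gives an isometry between the futures of $\Sigma$ which fixes $\Sigma$ and $Y_+$ pointwise. It preserves the geodesics normal to $\Sigma$, so it is the identity near $\Sigma$. Extend it by the identity to the past of $\Sigma$.
\end{proof}

In case (iii) no Cauchy hypersurface is known to be common to the two spaces. We verify \eqref{eq:Gram} by separating variables on $X_1$ only.

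\begin{prop}\label{prop:warped}
In case (iii) of Theorem~\ref{thm:main}, $h_1=h_2$ near $Y_+$.
\end{prop}

\begin{proof}
We may assume that $t=-\log x$ near $Y_+$. Let $e_l$ be a real orthonormal eigenbasis of $\Delta_{h_0}$, and put $u^\pm_{j,\sigma}=\cP_{j,\pm}(\sigma)e_l$, suppressing $l$. On functions $R^{-(n-1)/2}f(t)e_l$, the operator $P_1$ acts as a Schr\"odinger operator on the line with a smooth, real, exponentially decaying potential. The $u^\pm_{1,\sigma}$ correspond to its Jost solutions. We use the standard spectral theory of such operators \cite{DT}.

The functions $u^+_{j,\pm\sigma}$ and $u^-_{j,\pm\sigma}$ satisfy linear relations with scalar meromorphic coefficients. These coefficients are the same for $j=1,2$, since $\cS_1=\cS_2$ on an interval. Identify the collars by \eqref{eq:nf}. By Proposition~\ref{prop:Taylor} and Lemma~\ref{lem:Jost},
\begin{equation}\label{eq:flat}
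u^+_{1,\sigma}-u^+_{2,\sigma}=O(x^\infty)\quad\text{at both ends},
\end{equation}
with all derivatives, locally uniformly in $\im\sigma>-1$. This follows first away from $i\mathbb{Z}$, and then there too by the maximum principle. In particular, if $u^+_{1,\sigma}=c\,u^-_{1,\sigma}$ is a bound state, then $u^+_{2,\sigma}=c\,u^-_{2,\sigma}$, by the last statement of Lemma~\ref{lem:Jost}.

Allowing different values of $l$ in the two factors, put
$$
F_\ep(\sigma,\sigma')=\int_{x\geq\ep}u^+_{1,\sigma}u^+_{1,\sigma'}\,dg_1-\int_{x\geq\ep}u^+_{2,\sigma}u^+_{2,\sigma'}\,dg_2,
$$
where $\{x\geq\ep\}$ means the complement of the two collars $\{x<\ep\}$. By Green's formula and \eqref{eq:flat}, $(\sigma^2-\sigma'^2)F_\ep\to0$ locally uniformly as $\ep\to0$. As $F_\ep$ is holomorphic, $F_\ep\to0$ locally uniformly.

The space $L^2(X_1)$ is the closed span of the bound states $u^+_{1,\sigma}$ and the wave packets $\int\phi(\sigma)u^+_{1,\sigma}\,d\sigma$, $\phi\in\CI_c(\RR\setminus\{0\})$. Since $\overline{u^+_{j,\sigma}}=u^+_{j,-\bar\sigma}$ and $F_\ep\to0$, replacing $u^+_{1,\sigma}$ by $u^+_{2,\sigma}$ in these functions defines an isometric map $T:L^2(X_1)\to L^2(X_2)$. By the linear relations above, $T$ acts in the same way on the bound states and wave packets formed from $u^-_{1,\sigma}$.

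Let $f$ be the product of $e_l$ and a test function of $t$. For large $C$ and either sign, the eigenfunction expansion reads
\begin{equation}\label{eq:exp}
f=\frac1{\pi i}\int_{\im\sigma=C}\frac{\langle f,u^\mp_{1,\sigma}\rangle}{\omega_1(u^+_{1,\sigma},u^-_{1,\sigma})}\,u^\pm_{1,\sigma}\,\sigma\,d\sigma .
\end{equation}
Moving the contour to $\RR$ produces finitely many bound states and an integral with a rapidly decreasing coefficient, smooth also at $\sigma=0$. Cutting off this integral by even functions near $0$ and $\infty$ gives wave packets. They converge in $L^2(X_1)$, and their images under $T$ converge locally uniformly on $X_2$. Hence $Tf$ is given by \eqref{eq:exp} with the last factor $u^\pm_{1,\sigma}$ replaced by $u^\pm_{2,\sigma}$.

Let $a>t_0$, and suppose that $f$ is supported in $t\leq a$. For the upper sign, the coefficient in \eqref{eq:exp} is $O(|\sigma|^{-\infty}e^{a\im\sigma})$ in $\im\sigma\geq C$. Moving the contour upwards and using \eqref{eq:unif} on $X_2$, we get $Tf=0$ for $t>a$. The lower sign shows in the same way that $Tf=0$ near $Y_-$. Thus $Tf$ has compact support.

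Pairing $f$ and $Tf$ with wave packets now gives
$$
\langle Tf,\cP_{2,+}(\sigma)b\rangle=\langle f,\cP_{1,+}(\sigma)b\rangle
$$
for real $\sigma\neq0$ and $b$ in the eigenbasis. By holomorphy and continuity this holds for $\im\sigma\geq0$ and all $b\in\CI(Y_+)$. So $\langle Tf,w_{2,\alpha}\rangle=\langle f,w_{1,\alpha}\rangle$ for all $\alpha$. If $f$ is supported in $t\geq a$, then Proposition~\ref{prop:support} and Lemma~\ref{lem:geom}(i) show that $Tf$ is supported in $t\geq a$.

By density, $T$ intertwines multiplication by the indicator functions of $\{t\geq a\}$, for every $a>t_0$. So the inner products of wave packets over $\{a\leq t\leq a'\}$ are the same in both spaces. The same then holds for the functions $\cP_{j,+}(\sigma)b$, first for real $\sigma\neq0$ and $b$ in the eigenbasis, and then in general. Letting $a'\to\infty$ gives \eqref{eq:Gram} with $\Sigma_j=\{t=a\}$ and $\Gamma=Y_+$.

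Proposition~\ref{prop:Gram} now gives an isometry near $Y_+$ which is smooth up to $Y_+$ and fixes it. As $h_1(0)=h_2(0)$, this isometry preserves the decomposition \eqref{eq:nf}. So $h_1=h_2$ near $Y_+$.
\end{proof}

Together with Proposition~\ref{prop:end}, this completes the proof of Theorem~\ref{thm:main}. We finish by discussing its hypotheses. On de Sitter space the potentials above are $-j(j+1)\cosh^{-2}t$, where $j=l+(n-3)/2$ and $l$ is the degree of the spherical harmonic. The bound states are at $-i\sigma=j,j-1,\ldots>0$. So $\cN_k=0$ for even $n$, while $\cN_k$ is infinite dimensional for odd $n$. The latter situation is exceptional:

\begin{lemma}\label{lem:generic}
Write $g=dt^2-h_t$ in a neighborhood $I\times\Sigma$ of a Cauchy hypersurface, and let $0\leq\chi\in\CI_c(I)$, $\chi\neq0$. For $\ep\geq0$ let $g_\ep$ be obtained by replacing $dt^2$ with $\theta_\ep^2dt^2$, $\theta_\ep=1+\ep\chi$. For all but countably many $\ep$, all the spaces $\cN_k$ of $g_\ep$ are finite dimensional.
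\end{lemma}

\begin{proof}
Fix $k$ and let $\lambda=(n-1)^2/4-k^2$. Let $u,u'$ be real bound states at $\sigma=ik$ for $g_\ep$, $g_{\ep'}$, with $\ep\neq\ep'$. Testing each equation against the other solution and subtracting gives
$$
q_{\ep,\ep'}(u,u'):=\int\chi\Big(\frac{\pa_tu\,\pa_tu'}{\theta_\ep\theta_{\ep'}}+\langle\nabla u,\nabla u'\rangle_{h_t}+\lambda uu'\Big)\,dt\,dh_t=0 .
$$
By the energy estimate and Rellich's theorem, $q_{\ep,\ep}$ is positive definite on a subspace of finite codimension in the solution space. So if $\cN_k$ is infinite dimensional for $g_\ep$, there is a bound state $u_\ep$ with $q_{\ep,\ep}(u_\ep,u_\ep)>0$.

Suppose that this happens for uncountably many $\ep$. Regard the pairs $(\ep,u_\ep)$ as points of the separable space $\RR\times H^1_{\mathrm{loc}}(I\times\Sigma)$. One of them is a limit of others, and this gives $q_{\ep,\ep}(u_\ep,u_\ep)=0$, a contradiction.
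\end{proof}

\begin{rem}\label{rem:one}
A single mass does not determine the metric, even if the ends are known. Let $n\geq3$ and $\sigma>0$, and define $R_0$ by $(n-2)^2/(4R_0^2)=\sigma^2+(n-1)^2/4$. Take $g_1=dt^2-R(t)^2g_{\mathbb{S}^{n-1}}$, with $R=\cosh t$ for large $|t|$ and $R=R_0$ near $t=0$. Where $R=R_0$, spherical harmonics of degree $l$ oscillate with frequency $(l+(n-2)/2)/R_0$. So on the cylinder of radius $R_0$ all solutions have period $4\pi R_0$. Let $g_2$ be obtained by inserting such a cylinder of length $4\pi R_0$ at $t=0$. Then $\cS_1(\sigma)=\cS_2(\sigma)$. An isometry as in Theorem~\ref{thm:main} would preserve $x$ near the boundary, but the volumes of $\{x\geq\ep\}$ differ.
\end{rem}

\begin{rem}
Consider two of the linked spaces of \cite{V3} with the same asymptotically hyperbolic caps, and with $h$ analytic in $\mu$ across $Y_-$. Their de Sitter parts then agree near $Y_-$. The product formula \cite[Theorem~1.1]{V3} expresses $\cS(\sigma)$ through the global scattering matrix and those of the caps. So by Proposition~\ref{prop:end}, the global scattering matrix on an interval determines the de Sitter part, with no hypothesis on $\cN_k$.
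\end{rem}

\begin{thebibliography}{99}
\bibitem{AFO} S.~Alexakis, A.~Feizmohammadi and L.~Oksanen, \emph{Lorentzian Calder\'on problem under curvature bounds}, Invent. Math. 229 (2022), 87--138.
\bibitem{AILT} S.~Alexakis, H.~Isozaki, M.~Lassas and T.~Tyni, \emph{Inverse scattering problems for non-linear wave equations on Lorentzian manifolds}, arXiv:2411.09354.
\bibitem{A} S.~Alinhac, \emph{Non-unicit\'e du probl\`eme de Cauchy}, Ann. of Math. 117 (1983), 77--108.
\bibitem{Ba} C.~B\"ar, \emph{Green-hyperbolic operators on globally hyperbolic spacetimes}, Comm. Math. Phys. 333 (2015), 1585--1615.
\bibitem{B} M.~Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR 297 (1987), 524--527.
\bibitem{BK} M.~Belishev and Y.~Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. PDE 17 (1992), 767--804.
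\bibitem{DT} P.~Deift and E.~Trubowitz, \emph{Inverse scattering on the line}, Comm. Pure Appl. Math. 32 (1979), 121--251.
\bibitem{E} G.~Eskin, \emph{Inverse hyperbolic problems with time-dependent coefficients}, Comm. PDE 32 (2007), 1737--1758.
\bibitem{GL} C.~R.~Graham and J.~Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991), 186--225.
\bibitem{GZ} C.~R.~Graham and M.~Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003), 89--118.
\bibitem{HSUZ} P.~Hintz, A.~S\'a Barreto, G.~Uhlmann and Y.~Zhang, \emph{Inverse nonlinear scattering by a metric}, arXiv:2411.09671.
\bibitem{H} L.~H\"ormander, \emph{On the uniqueness of the Cauchy problem under partial analyticity assumptions}, in Geometrical optics and related topics, Birkh\"auser, 1997, 179--219.
\bibitem{JS} M.~Joshi and A.~S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. 184 (2000), 41--86.
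\bibitem{K} A.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. 212 (2018), 781--857.
\bibitem{LLS} M.~Lassas, T.~Liimatainen and M.~Salo, \emph{The Poisson embedding approach to the Calder\'on problem}, Math. Ann. 377 (2020), 19--67.
\bibitem{LL} C.~Laurent and M.~L\'eautaud, \emph{Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves}, J. Eur. Math. Soc. 21 (2019), 957--1069.
\bibitem{M} E.~Minguzzi, \emph{Characterization of some causality conditions through the continuity of the Lorentzian distance}, J. Geom. Phys. 59 (2009), 827--833.
\bibitem{ORS} L.~Oksanen, Rakesh and M.~Salo, \emph{Semiglobal uniqueness for the Lorentzian Calder\'on problem}, arXiv:2608.13116.
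\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, 1983.
\bibitem{RZ} L.~Robbiano and C.~Zuily, \emph{Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients}, Invent. Math. 131 (1998), 493--539.
\bibitem{SB} A.~S\'a Barreto, \emph{Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005), 407--480.
\bibitem{T1} D.~Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. PDE 20 (1995), 855--884.
\bibitem{T2} D.~Tataru, \emph{Unique continuation for operators with partially analytic coefficients}, J. Math. Pures Appl. 78 (1999), 505--521.
\bibitem{V1} A.~Vasy, \emph{The wave equation on asymptotically de Sitter-like spaces}, Adv. Math. 223 (2010), 49--97.
\bibitem{V2} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces} (with an appendix by S.~Dyatlov), Invent. Math. 194 (2013), 381--513.
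\bibitem{V3} A.~Vasy, \emph{Resolvents, Poisson operators and scattering matrices on asymptotically hyperbolic and de Sitter spaces}, J. Spectr. Theory 4 (2014), 643--673.
\end{thebibliography}
\end{document}
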